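# A short proof of Witten rigidity for Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Yu proved that the Toeplitz–Witten operators on an odd-dimensional spin $S^1$-manifold $M$ are rigid, provided that $M$ is simply connected, $H^3(M;\mathbb R)=0$, and the symbol takes values in $\mathrm{SO}(N)$. We give a short proof that needs none of these three hypotheses. It uses the fixed point formula, the Adams operation $S^2-\Lambda^2$, and Liouville's theorem. It uses no modular forms and no earlier rigidity theorem.

## 1. Introduction

Let $M$ be a closed Riemannian spin manifold of dimension $2n+1$ with a smooth circle action. As usual, after averaging the metric and passing to the double cover of the circle, we assume that the action is isometric and lifts to the spin structure.

Let $E$ be an equivariant Hermitian bundle with an invariant Hermitian connection. Let $P_+$ be the nonnegative spectral projection of the twisted Dirac operator $D\otimes E\otimes\mathbb C^N$. A smooth map $g:M\to \mathrm U(N)$ is *invariant* if it is constant on orbits. For such $g$, the Toeplitz operator
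$$\mathcal T\otimes E\otimes(\mathbb C^N,g)=P_+gP_+$$
is an equivariant Fredholm operator on the range of $P_+$. Write $\operatorname{Ind}(t;E,g)$ for its equivariant index at $e^{2\pi it}$. This is a Laurent polynomial in $e^{2\pi it}$, and the operator is *rigid* if it is constant. These notions extend coefficientwise to power series of virtual bundles, such as
$$\Theta_2=\bigotimes_{k\ge1}S_{q^k}(T_{\mathbb C}M)\otimes\Lambda_{-q^{k-1/2}}(T_{\mathbb C}M),\qquad
\Theta_3=\bigotimes_{k\ge1}S_{q^k}(T_{\mathbb C}M)\otimes\Lambda_{q^{k-1/2}}(T_{\mathbb C}M).$$

**Theorem A.** *For every such $M$ and every invariant $g:M\to\mathrm U(N)$, the operators*
$$\mathcal T\otimes\Theta_2\otimes(\mathbb C^N,g)\qquad\text{and}\qquad\mathcal T\otimes\Theta_3\otimes(\mathbb C^N,g)$$
*are rigid. In particular, $\mathcal T\otimes T_{\mathbb C}M\otimes(\mathbb C^N,g)$ is rigid.*

The same then holds for $\mathrm{GL}(N,\mathbb C)$-valued maps, because polar decomposition deforms them to unitary ones through invariant maps.

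### Previous results

In even dimensions, rigidity was conjectured by Witten [W] and proved by Taubes [T] and Bott–Taubes [BT]. Liu [L1, L2] found a simpler proof based on modular invariance. In odd dimensions, Liu and Wang [LW] proved rigidity of the untwisted Toeplitz operator. They also treated the Witten twists when the fixed set is one-dimensional.

Han and Yu [HY, Theorem 1.1] proved Theorem A under the additional assumptions
$$\pi_1(M)=1,\qquad H^3(M;\mathbb R)=0,\qquad g(M)\subset \mathrm{SO}(N).$$
Their Corollary 3.7 weakens the first two assumptions: it suffices that $g$ lift to $\mathrm{Spin}(N)$ and that $\operatorname{Tr}(g^{-1}dg)^3$ be exact. Theirs is the only earlier proof I know, and the later papers [GLW1, GLW2] follow their method. It has three stages.

1. Replace $g$ by its action on three infinite tensor products, and prove by transgression that the resulting odd Chern characters are modular. The topological assumptions enter here.
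2. Show that the corresponding indices are holomorphic Jacobi forms for three congruence subgroups.
3. Recover the original $g$ by an induction on the $q$-coefficients, starting from the Liu–Wang rigidity theorem.

### What is new

We leave $g$ alone and treat each homogeneous component of $\operatorname{ch}(g)$ separately. An Adams operation shows that this is legitimate (Lemma 1). For a single component, the substitution $x\mapsto\lambda x$ does all the work of the modular transformation laws (Proposition 3). The auxiliary tensor products, the transgression, the Jacobi forms and the induction are then unnecessary, and so are the extra hypotheses. Section 3 contains the whole proof. Section 4 shows that the same argument gives the more general rigidity and vanishing theorems of [HY], again for arbitrary invariant $g$.

Several ideas are borrowed. Proving rigidity by showing that an elliptic function has no poles is the strategy of [W, BT]. Moving a possible pole to the real axis, where index theory excludes it, is Liu's idea [L1, L2]. Our rescaling is a lattice version of his modular substitution. A scaling that depends on cohomological degree also appears in the family rigidity theorem of Liu and Ma [LM, §2.2]. The effect of Adams operations on the Chern character is classical, and we verify the case we need directly.

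## 2. Two standard facts

Let $F$ be a component of the fixed set, of dimension $2d+1$. Its normal bundle is a sum of complex bundles on which the circle acts with positive weights. This complex structure and the orientation of $M$ orient $F$. We use the following notation.

- The formal Chern roots of $T_{\mathbb C}F$ are $0,\pm2\pi ix_1,\dots,\pm2\pi ix_d$, and $m_1=\dots=m_d=0$.
- The Chern roots of the normal bundle are $2\pi ix_{d+1},\dots,2\pi ix_n$, with weights $m_{d+1},\dots,m_n>0$.
- We put $\xi_j=x_j+m_jt$ and $s(x)=2i\sin\pi x$.

The odd Chern character is
$$\operatorname{ch}(g)=\sum_{k\ge0}\frac{k!}{(2k+1)!\,(2\pi i)^{k+1}}\big[\operatorname{Tr}(g^{-1}dg)^{2k+1}\big]\in H^{\rm odd}(M;\mathbb C).$$
The values of the numerical coefficients will play no role. If $E|_F=\bigoplus_\nu E_\nu$ is the weight decomposition, put $\operatorname{ch}_t(E)=\sum_\nu e^{2\pi i\nu t}\operatorname{ch}(E_\nu)$.

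**The fixed point formula** (Fang [F, Theorems 1.4 and 4.3]; in this twisted form, Liu–Wang [LW, Theorem 2.3 and (2.5)]). *For irrational real $t$,*
$$\operatorname{Ind}(t;E,g)=-\sum_F\int_F\operatorname{ch}(g)\operatorname{ch}_t(E)\prod_{j\le d}\frac{2\pi ix_j}{s(x_j)}\prod_{j>d}\frac1{s(x_j+m_jt)}.\tag{1}$$

This is the Atiyah–Segal–Singer Lefschetz formula for Toeplitz operators. It holds for every $E$ and every invariant $g$.

**Characters of spin groups** (see [BtD, Chapter VI]). *Let $l=\lfloor r/2\rfloor$. On the standard maximal torus, the complex span of the characters of $\mathrm{Spin}(r)$ consists of all finite sums*
$$\chi(\xi)=\sum_\mu c_\mu e^{2\pi i\langle\mu,\xi\rangle},\qquad \mu\in\mathbb Z^l\cup(\mathbb Z+\tfrac12)^l,\tag{2}$$
*that are invariant under the Weyl group. This group acts by permutations and sign changes of the variables, with an even number of sign changes when $r$ is even.*

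A representation of $\mathrm{Spin}(2n+1)$ with character $\chi$ gives, through the spin structure, an equivariant bundle $E$ with $\operatorname{ch}_t(E)=\chi(\xi_1,\dots,\xi_n)$.

## 3. Proof of Theorem A

Let $\omega\in H^{\rm odd}(M;\mathbb C)$, and let $\varphi$ be an odd meromorphic function on $\mathbb C$ with at most a simple pole at $0$. Define
$$I(\omega,\varphi)(t)=\sum_F\int_F\omega\prod_{j\le d}2\pi ix_j\varphi(x_j)\prod_{j>d}\varphi(x_j+m_jt),\tag{3}$$
where each factor is expanded as a Taylor series in $x_j$.

For fixed $\omega$, this is a fixed polynomial in finitely many Taylor coefficients of $x\varphi(x)$ at $0$ and finitely many derivatives $\varphi^{(b)}(mt)$, where $m$ runs over the nonzero weights. So it is meromorphic in $t$, and it can have a pole only where some $mt$ is a pole of $\varphi$.

Let $W\subset H^{\rm odd}(M;\mathbb C)$ be the complex span of the classes $\operatorname{ch}(g)$, taken over all $N$ and all invariant $g:M\to\mathrm U(N)$.

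**Lemma 1.** *The homogeneous components of an element of $W$ lie in $W$.*

*Proof.* If $g$ is invariant and unitary, so are $S^2g$ and $\Lambda^2g$. Put $\theta=g^{-1}dg$, $\theta_1=\theta\otimes1$ and $\theta_2=1\otimes\theta$. Then $(g\otimes g)^{-1}d(g\otimes g)=\theta_1+\theta_2$. The one-forms $\theta_1$ and $\theta_2$ anticommute, so
$$(\theta_1+\theta_2)^{2k+1}=(\theta_1+\theta_2)(\theta_1^2+\theta_2^2)^k.$$
This is a sum of $2^{k+1}$ terms $\theta_1^a\theta_2^b$ with $a+b=2k+1$.

The flip $\sigma$ of $\mathbb C^N\otimes\mathbb C^N$ is $+1$ on $S^2$ and $-1$ on $\Lambda^2$, and $\operatorname{Tr}(\sigma\theta_1^a\theta_2^b)=\operatorname{Tr}\theta^{a+b}$. Hence, in degree $2k+1$,
$$\operatorname{ch}(S^2g)-\operatorname{ch}(\Lambda^2g)=2^{k+1}\operatorname{ch}(g).$$
Thus $W$ is stable under the operator that multiplies $H^{2k+1}$ by $2^{k+1}$. These eigenvalues are distinct, so the projection onto each $H^{2k+1}$ is a polynomial in that operator. ∎

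**Lemma 2.** *Let $\omega\in W$. Let $\varphi$ be odd and meromorphic, with $\varphi(x+1)=\pm\varphi(x)$. Suppose that its real poles are simple and lie in $\mathbb Z$. Then $I(\omega,\varphi)$ has no real poles.*

*Proof.* The function $f=s\varphi$ is even, has no real poles, and satisfies $f(x+1)=\mp f(x)$. It is therefore holomorphic in a strip $|\operatorname{Im}x|<\delta$, where it has a locally uniformly convergent Fourier series
$$f(x)=\sum_\mu a_\mu e^{2\pi i\mu x},\qquad a_{-\mu}=a_\mu.$$
Here $\mu$ runs either over $\mathbb Z$ or over $\mathbb Z+\frac12$.

Let $f_R$ be the partial sum over $|\mu|\le R$. Then $\prod_{j=1}^nf_R(\xi_j)$ is a Weyl-invariant sum of the form (2), so it is a linear combination of characters of $\mathrm{Spin}(2n+1)$. Since $\omega\in W$, formula (1) shows that $I(\omega,f_R/s)$ agrees at irrational $t$ with a finite linear combination of equivariant indices. By the identity theorem it is a Laurent polynomial in $e^{2\pi it}$, and in particular entire.

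Fix $t_0\in\mathbb R$ and a small circle $C$ around it. For each nonzero weight $m$, the circle $mC$ lies in the strip and misses $\mathbb Z$. The description following (3) shows that $I(\omega,f_R/s)\to I(\omega,\varphi)$ uniformly on $C$. Therefore
$$\oint_C(t-t_0)^b\,I(\omega,\varphi)(t)\,dt=0\qquad\text{for all integers }b\ge0,$$
and $t_0$ is not a pole. ∎

**Proposition 3.** *Let $\omega\in W$ and let $L\subset\mathbb C$ be a lattice. Let $\varphi$ be an odd meromorphic function whose poles are simple and lie in $L$. Suppose that $\varphi(x+\lambda)=\pm\varphi(x)$ for each $\lambda\in L$. Then $I(\omega,\varphi)$ is constant.*

*Proof.* By Lemma 1 we may assume that $\omega$ is homogeneous, of degree $2k+1$. For $\lambda\ne0$ put $\varphi_\lambda(x)=\varphi(\lambda x)$. Then
$$I(\omega,\varphi_\lambda)(t)=\lambda^{-k}\,I(\omega,\varphi)(\lambda t).\tag{4}$$
Indeed, writing $x_j\varphi(\lambda x_j)=\lambda^{-1}(\lambda x_j)\varphi(\lambda x_j)$ for $j\le d$ produces a factor $\lambda^{-d}$. Integration over $F$ selects the terms of degree $d-k$ in the variables $\lambda x_j$, which produces a factor $\lambda^{d-k}$.

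Suppose that $t_0$ is a pole of $I(\omega,\varphi)$. Then $mt_0\in L$ for some nonzero weight $m$. So $t_0\in\mathbb R\lambda$ for a primitive $\lambda\in L$, that is, a nonzero $\lambda$ with $\mathbb R\lambda\cap L=\mathbb Z\lambda$. The function $\varphi_\lambda$ satisfies the hypotheses of Lemma 2. But by (4), $I(\omega,\varphi_\lambda)$ has a pole at the real number $t_0/\lambda$, a contradiction.

Thus $I(\omega,\varphi)$ is entire. It is $2L$-periodic by (3), so it is constant by Liouville's theorem. ∎

*Proof of Theorem A.* For $\operatorname{Im}\tau>0$, put $q^{1/2}=e^{\pi i\tau}$ and $z^{1/2}=e^{\pi ix}$. Define the entire functions
$$A_\pm(x)=\prod_{k\ge1}(1\pm q^{k-1/2}z)(1\pm q^{k-1/2}z^{-1}),$$
$$B_\pm(x)=(z^{1/2}\pm z^{-1/2})\prod_{k\ge1}(1\pm q^kz)(1\pm q^kz^{-1}).$$
The functions $A_\pm$ and $B_+$ are even. The function $B_-$ is odd, and has simple zeros exactly at the points of $L=\mathbb Z+\tau\mathbb Z$. Shifting the index in the products shows that each of these four functions $\psi$ satisfies
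$$\psi(x+1)=\pm\psi(x),\qquad\psi(x+\tau)=\pm q^{-1/2}z^{-1}\psi(x).\tag{5}$$
So Proposition 3 applies to $\varphi=A_+/B_-$.

We have
$$\operatorname{ch}_t\Lambda_u(T_{\mathbb C}M)=(1+u)\prod_{j=1}^n(1+ue^{2\pi i\xi_j})(1+ue^{-2\pi i\xi_j}),$$
and $S_u=1/\Lambda_{-u}$. For irrational $t$, formula (1) therefore gives
$$\operatorname{Ind}(t;\Theta_3,g)=-\prod_{k\ge1}\frac{1+q^{k-1/2}}{1-q^k}\cdot I\big(\operatorname{ch}(g),A_+/B_-\big)(t).\tag{6}$$
To be precise, the product defining $sA_+/B_-$ converges locally uniformly in $(x,q^{1/2})$ near $\mathbb R\times\{|q^{1/2}|<1\}$. So the right side of (6) is holomorphic in $q^{1/2}$ on the unit disc, and the left side is its Taylor series.

By Proposition 3, the right side does not depend on $t$. Hence each coefficient on the left takes the same value at all irrational $t$, and is constant by continuity. This proves the assertion for $\Theta_3$. Replacing $q^{1/2}$ by $-q^{1/2}$ gives the assertion for $\Theta_2$. Finally, $T_{\mathbb C}M$ is the coefficient of $q^{1/2}$ in $\Theta_3$. ∎

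## 4. Auxiliary bundles and vanishing

This section is not needed for Theorem A. Let $V$ be an equivariant real spin bundle of rank $r$, with spinor bundle $\Delta(V)$. Suppose that the equivariant Pontryagin classes satisfy
$$p_1(V)_{S^1}-p_1(TM)_{S^1}=a\,u^2,\qquad a\in\mathbb Z,\tag{7}$$
where $u$ is the pullback of a generator of $H^2(BS^1;\mathbb Z)$. Let $\Theta$ be the tensor product of $\bigotimes_{k\ge1}S_{q^k}(T_{\mathbb C}M)$ with one of
$$\bigotimes_{k\ge1}\Lambda_{\pm q^{k-1/2}}(V_{\mathbb C}),\qquad
\Delta(V)\otimes\bigotimes_{k\ge1}\Lambda_{q^k}(V_{\mathbb C}),\qquad
(\Delta_+(V)-\Delta_-(V))\otimes\bigotimes_{k\ge1}\Lambda_{-q^k}(V_{\mathbb C}).$$
In the last case $r$ is assumed even.

**Theorem B.** *Let $g:M\to\mathrm U(N)$ be invariant. If $a=0$, then $\mathcal T\otimes\Theta\otimes(\mathbb C^N,g)$ is rigid. If $a<0$, its equivariant index vanishes.*

*Proof.* Let $2\pi i\eta_1,\dots,2\pi i\eta_l$, with $l=\lfloor r/2\rfloor$, be the equivariant roots of $V|_F$. They are defined like the $2\pi i\xi_j$, with signs chosen to match the orientation of $V$ when $r$ is even. Restricting (7) to $F$ gives
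$$\sum_j\eta_j^2-\sum_j\xi_j^2=at^2.\tag{8}$$

Let $\psi$ be an even entire function; when $r$ is even we also allow $\psi$ to be odd. Define $I(\omega,\varphi,\psi)$ by inserting the factor $\prod_j\psi(\eta_j)$ in (3). Identity (4) still holds if both $\varphi$ and $\psi$ are rescaled. Lemma 2 still holds if $\psi(x+1)=\pm\psi(x)$. To see this, truncate the Fourier series of $\psi$ as well. By (2), the product $\prod_j\psi_R(\eta_j)$ is a linear combination of characters of $\mathrm{Spin}(r)$, so it comes from bundles associated with $V$.

As in (6), $\operatorname{Ind}(t;\Theta,g)$ is a factor independent of $t$ times $I(\operatorname{ch}(g),1/B_-,\psi)(t)$, where $\psi=A_\pm$, $B_+$ or $B_-$ respectively. By Lemma 1 it suffices to study
$$J=I(\omega,1/B_-,\psi)$$
for homogeneous $\omega\in W$.

For a primitive vector $\lambda=b+c\tau\in L$, put $G(x)=e^{\pi icx^2/\lambda}$. By (5), translation by $\lambda$ multiplies each of $\psi$ and $B_-$ by $\pm e^{-\pi ic(2x+c\tau)}$. It multiplies $G$ by $\pm e^{\pi ic(2x+c\tau)}$. So $G\psi$ and $GB_-$ are $\lambda$-periodic up to sign. By (8),
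$$I\big(\omega,1/(GB_-),G\psi\big)(t)=G(t)^aJ(t).$$
The left side has period $2\lambda$. By (4) and Lemma 2, it has no poles on $\mathbb R\lambda$. Every possible pole of $J$ lies on such a line, so $J$ is entire. Taking $\lambda=1$ and $\lambda=\tau$ gives
$$J(t+2)=J(t),\qquad J(t+2\tau)=e^{-4\pi ia(t+\tau)}J(t).$$

If $a=0$, then $J$ is constant. In general, if $J\not\equiv0$, the argument principle shows that $J$ has exactly $4a$ zeros in a generic fundamental parallelogram of $2L$. Hence $J\equiv0$ when $a<0$. ∎

Theorem B contains [HY, Theorem 3.4]. It also contains [HY, Theorem 3.3], because each $q$-coefficient of the cocycles $(Q_j(E),g^{Q_j(E)})$ used there is an integer combination of invariant unitary maps. Their condition on the fundamental group is needed only to define $g^{Q_1(E)}$.
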